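\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PSA}{\mathrm{PSAut}}
\newcommand{\PSO}{\mathrm{PSOut}}
\newcommand{\sphere}{\mathbb{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inn}{Inn}

\numberwithin{equation}{section}

\begin{document}

\title{Round handles and the BNSR-invariants of the McCool groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F65; Secondary 57M07}
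\keywords{BNSR-invariant, McCool group, cactus graph, round handle}

\begin{abstract}
Ershov and Zaremsky proved that each BNSR-invariant of the McCool groups $\PSA_n$ and $\PSO_n$ is dense or empty, and found the degree at which the change occurs. We give a short proof of their theorem. We observe that the moduli space of cactus graphs, a known classifying space, is built from pieces of the form $(\text{torus})\times(\text{cube})$, all of the same dimension. For a generic character, the pieces with a non-trivial torus factor can be pushed upward in the universal cover, and only top-dimensional cells remain. This gives both density and emptiness, for both families of groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with a finite classifying space. Its \emph{BNSR-invariants}, due to Bieri, Neumann, Strebel and Renz \cite{BNS,BR,Renz}, are open subsets
\[
\sphere(G)=\Sigma^0(G)\supseteq\Sigma^1(G)\supseteq\Sigma^2(G)\supseteq\cdots
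\]
of its character sphere. They govern the finiteness properties of kernels of maps from $G$ to abelian groups.

This paper concerns the \emph{McCool groups}. Fix a basis $x_1,\dots,x_n$ of the free group $F_n$. Then $\PSA_n$ is the group of automorphisms of $F_n$ preserving the conjugacy class of every $x_i$, and $\PSO_n=\PSA_n/\Inn(F_n)$. Orlandi-Korner \cite{OK} computed $\Sigma^1(\PSA_n)$. Zaremsky \cite{Zar} used Morse theory on a complex of cactus graphs to show that the characters that are positive on all standard generators lie in $\Sigma^{n-2}(\PSA_n)\setminus\Sigma^{n-1}(\PSA_n)$. He also conjectured parts (a) and (b) of the following theorem, which is the main result of \cite{EZ}.

\begin{theorem}[Ershov--Zaremsky]\label{thm:main}
Let $n\ge2$ in (a) and (b), and let $n\ge 3$ in (c) and (d).
\begin{itemize}
\item[(a)] The invariant $\Sigma^{n-2}(\PSA_n)$ is a dense subset of $\sphere(\PSA_n)$.
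\item[(b)] The invariant $\Sigma^{n-1}(\PSA_n)$ is empty.
\item[(c)] The invariant $\Sigma^{n-3}(\PSO_n)$ is a dense subset of $\sphere(\PSO_n)$.
\item[(d)] The invariant $\Sigma^{n-2}(\PSO_n)$ is empty.
\end{itemize}
Since the invariants are nested, those of lower degree are dense and those of higher degree are empty.
\end{theorem}

In \cite{EZ}, density comes from a criterion of Meier, Meinert and VanWyk \cite{MMV}, applied to a family of abelian subgroups. Besides the contractibility of the McCullough--Miller spaces \cite{MM,CGJ,Gri}, this requires identifying the family with a Whitehead poset and knowing that the poset is Cohen--Macaulay. For $\PSO_n$ the latter is a theorem of Brady, McCammond, Meier and Miller \cite{BMMM}, whose proof has to be adapted for $\PSA_n$. Emptiness is proved separately, from the Euler characteristics computed in \cite{McM} and the finiteness properties of kernels. More recently, Ardaiz Gal\'e, Escart\'in Ferrer and Mart\'inez P\'erez \cite{AEM} have placed the dichotomy in the general setting of actions with a strong fundamental domain. They use a criterion of Schmitt and Meinert in one direction and an equivariant spectral sequence in the other. For McCool groups their method still needs the connectivity of the Whitehead poset.

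\medskip

Our purpose is to give a simpler proof. Let $G$ be $\PSA_n$ or $\PSO_n$, and put $d=n-1$ or $d=n-2$ respectively. The moduli space of cactus graphs is a classifying space for $G$, and it is a union of $d$-dimensional tori indexed by trees. If the trees are listed in a suitable order, then each torus contributes a single ``handle'' $(\R/\Z)^a\times[0,1]^b$ with $a+b=d$ (Corollary~\ref{cor:handles}). In the universal cover, a handle with $a\geq1$ contains a direction in which a generic character increases, so adding it to a superlevel set does not change the homotopy type. A handle with $a=0$ is a $d$-cell. Thus, up to homotopy, the contractible universal cover is obtained from any superlevel set by attaching $d$-cells, and these occur at arbitrarily low heights. It follows that generic characters lie in $\Sigma^{d-1}(G)\setminus\Sigma^d(G)$. As $\Sigma^d(G)$ is open, this proves all four parts of Theorem~\ref{thm:main}.

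Beyond textbook homotopy theory we quote three results: the openness of $\Sigma^m$, McCool's presentation, and Griffin's theorem that the space of based cacti is a classifying space for $\PSA_n$. The last is a form of the contractibility of McCullough--Miller space, which the earlier proofs also take as given. We use no connectivity theorem for posets, no criterion for membership in $\Sigma^m$ other than the definition, and no Euler characteristics or spectral sequences.

Several ingredients have precedents. Cactus graphs were brought to this subject by Collins \cite{Col}, and the coordinates we use are Griffin's \cite{Gri}. Rooting trees at the label $1$ and moving branches toward the root also underlies the recursive atom ordering in \cite{BMMM}. Our Lemma~\ref{lem:shelling} can be viewed as a shelling of the maximal tori, in place of the chains of the Whitehead poset. Deducing emptiness from generic characters by openness is done in \cite{AEM}. The handles are modeled on Asimov's round handles \cite{Asi}, and the overall picture resembles Kohno and Pajitnov's description \cite{KP} of a hyperplane complement as a space fibered over the circle with top-dimensional cells attached.

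\medskip

Section~\ref{sec:prelims} sets up the invariants, the groups and their classifying spaces. Section~\ref{sec:handles} constructs the handle decomposition and applies it to superlevel sets. Parts (b) and (d) of Theorem~\ref{thm:main} are deduced in Section~\ref{sec:empty}, and parts (a) and (c) in Section~\ref{sec:dense}.

\section{Preliminaries}\label{sec:prelims}

\subsection{BNSR-invariants}

Let $G$ be the fundamental group of a compact aspherical polyhedron $Y$, with universal cover $X$. A \emph{character} is a homomorphism $\chi\colon G\to\R$, and $\sphere(G)$ is the space of non-zero characters modulo positive scalars. A \emph{height function} for $\chi$ is a continuous map $h\colon X\to\R$ with $h(gx)=\chi(g)+h(x)$ for all $g\in G$ and $x\in X$. Its \emph{superlevel sets} are the sets $X_t=h^{-1}([t,\infty))$.

\begin{definition}[BNSR-invariants]\label{def:sigma}
A class $[\chi]\in\sphere(G)$ belongs to $\Sigma^m(G)$ if for each $t$ there is $u\le t$ such that every map $S^k\to X_t$ with $0\le k\le m-1$ is null-homotopic in $X_u$.
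\end{definition}

The choices of $Y$ and $h$ do not matter. One often replaces $X_t$ by the subcomplex spanned by the vertices of height at least $t$. This gives the same invariants, since $h$ varies by a bounded amount on cells. We need one general fact.

\begin{theorem}[Renz \cite{Renz}; see also \cite{BG}]\label{thm:open}
For every $m\geq 0$, the set $\Sigma^m(G)$ is open in $\sphere(G)$.
\end{theorem}

\subsection{McCool groups and their characters}

Write $[n]=\{1,\dots,n\}$. For distinct $i,j\in[n]$, let $\alpha_{ij}$ be the automorphism of $F_n$ that replaces $x_i$ by $x_j^{-1}x_ix_j$ and fixes the other basis elements. McCool \cite{McCool} showed that $\PSA_n$ has a presentation on the generators $\alpha_{ij}$ in which all relators are commutators. So a character $\chi$ of $\PSA_n$ amounts to an arbitrary choice of real numbers $c_{ij}=\chi(\alpha_{ij})$. Conjugation by $x_j$ is $\prod_{i\ne j}\alpha_{ij}$, so $\chi$ descends to $\PSO_n$ exactly when $\sum_{i\ne j}c_{ij}=0$ for each $j$.

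To treat the two families together, from now on we let
\[
(G,V)=(\PSA_n,\ \{0\}\cup[n])\text{ with }n\ge2,\qquad\text{or}\qquad (G,V)=(\PSO_n,\ [n])\text{ with }n\ge3,
\]
and we put $d=|V|-2\ge1$. Theorem~\ref{thm:main} then says that $\Sigma^{d-1}(G)$ is dense and $\Sigma^d(G)$ is empty.

An \emph{array} is a family indexed by the pairs $(i,j)$ with $j\in[n]$ and $i\in V\setminus\{j\}$. We call $i$ the row and $j$ the column. When $0\in V$, we set $c_{0j}=-\sum_{i\in[n]\setminus\{j\}}c_{ij}$. In both cases $\Hom(G,\R)$ is now the space of real arrays $(c_{ij})$ all of whose columns sum to zero.

\begin{definition}[Generic]\label{def:generic}
A character $(c_{ij})$ of $G$ is \emph{generic} if $\sum_{i\in I}c_{i1}\ne0$ for every non-empty proper subset $I$ of $V\setminus\{1\}$.
\end{definition}

\begin{observation}\label{obs:dense}
Generic characters are non-zero, and their classes are dense in $\sphere(G)$.
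\end{observation}

\begin{proof}
There is at least one such $I$, since $|V\setminus\{1\}|\ge2$. There are finitely many, and each excludes a hyperplane of $\Hom(G,\R)$.
\end{proof}

\subsection{The space of cacti}

Let $\T_V$ be the torus of $\R/\Z$-valued arrays $y=(y_{ij})$, modulo the arrays that are constant on each column. A \emph{$V$-tree} is a tree with vertex set $V$ in which $0$, if present, is a leaf.

\begin{definition}[Space of cacti]
For a $V$-tree $\tau$, let $T_\tau\subseteq\T_V$ be the subtorus defined by
\begin{equation}\label{eq:edge}
y_{ij}=y_{kj}\qquad\text{for all edges $\{i,k\}$ of $\tau$ and all $j\in[n]\setminus\{i,k\}$.}
\end{equation}
Equivalently, for each $j\in[n]$, column $j$ is constant on every component of $\tau-j$. The \emph{space of cacti} is the compact polyhedron $Y_V=\bigcup_\tau T_\tau$, based at the zero array.
\end{definition}

To picture a point of $T_\tau$, take oriented circles $C_1,\dots,C_n$ of length one, and a point $C_0$ if $0\in V$. Glue $C_i$ to $C_k$ at one point for each edge $\{i,k\}$ of $\tau$. The result is a cactus graph, and $y_{ij}$ is the point of $C_j$ nearest to $C_i$. The proofs will only use \eqref{eq:edge}.

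Let $\lambda_{ij}$ be the loop in which the entry $y_{ij}$ runs once around $\R/\Z$ while all other entries are zero. It lies in the torus of arrays supported on column $j$. This torus is $T_\tau$ for $\tau$ the star centered at $j$, so $\lambda_{ij}$ is a loop in $Y_V$. In the fundamental group of the same torus we have
\begin{equation}\label{eq:product}
\prod_{i\in V\setminus\{j\}}\lambda_{ij}=1.
\end{equation}

\begin{theorem}[Griffin \cite{Gri}]\label{thm:griffin}
For $V=\{0\}\cup[n]$, the space $Y_V$ is aspherical, and there is an isomorphism $\pi_1(Y_V)\to\PSA_n$ taking $\lambda_{ij}$ to $\alpha_{ij}$ for all distinct $i,j\in[n]$.
\end{theorem}

In the language of \cite{Gri}, this $Y_V$ is the moduli space of cactus products of $n$ circles. Indeed, normalize $y_{0j}=0$ for all $j$, and regard a $V$-tree as a tree on $[n]$ rooted at the neighbor of $0$. Then $Y_V$ is the image of the embedding in \cite[Section~2.2]{Gri}, with the two indices transposed. Asphericity is \cite[Theorem~A]{Gri}, and the fundamental group is identified in \cite[Sections~2.3 and~5]{Gri}. The outer case follows by a retraction.

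\begin{corollary}\label{cor:outer}
The space $Y_{[n]}$ is aspherical, and there is an isomorphism $\pi_1(Y_{[n]})\to\PSO_n$ taking each $\lambda_{ij}$ to the class of $\alpha_{ij}$.
\end{corollary}

\begin{proof}
Deleting row $0$ sends $T_\tau$ into $T_{\tau-0}$, so it defines a map $q\colon Y_{\{0\}\cup[n]}\to Y_{[n]}$. Conversely, we can add a row $0$ by setting $y_{01}=y_{21}$ and $y_{0j}=y_{1j}$ for $j\ne1$. This sends $T_\tau$ into the torus of the tree obtained from $\tau$ by adding the edge $\{0,1\}$, so it defines a map $s\colon Y_{[n]}\to Y_{\{0\}\cup[n]}$ with $qs=\mathrm{id}$. Hence $Y_{[n]}$ is aspherical and $q_*\colon\PSA_n\to\pi_1(Y_{[n]})$ is onto.

By \eqref{eq:product}, the loops $\lambda_{0j}$ generate $\Inn(F_n)$. They are killed by $q$, so $\Inn(F_n)\subseteq\ker q_*$. For $i\ne0$, the map $s_*q_*$ takes $\lambda_{ij}$ to either $\lambda_{ij}$ or $\lambda_{ij}\lambda_{0j}$. It therefore induces the identity modulo $\Inn(F_n)$, which gives $\ker q_*\subseteq\Inn(F_n)$.
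\end{proof}

In both cases, then, $Y=Y_V$ is a classifying space for $G$. Let $X$ be its contractible universal cover.

\section{Round handles}\label{sec:handles}

\subsection{Decomposing the space of cacti}

We root every $V$-tree $\tau$ at the vertex $1$, even when $0\in V$, and write $p(i)$ for the parent of a vertex $i\ne1$. The vertex $0$ is never a parent. The \emph{branch} at $i$ consists of $i$ and its descendants. Call a vertex \emph{deep} if its distance from the root is at least two. Let $i_0,\dots,i_a$ be the children of the root and let $b$ be the number of deep vertices. Counting vertices gives
\[
a+b=d.
\]
The components of $\tau-j$ are the branches at the children of $j$ and, if $j\ne1$, the component containing the root. Consequently the functions
\[
\varphi_r=y_{i_r,1}-y_{i_0,1}\quad(1\le r\le a),\qquad\qquad \theta_i=y_{i,p(i)}-y_{1,p(i)}\quad(i\text{ deep})
\]
are coordinates identifying $T_\tau$ with $(\R/\Z)^a\times(\R/\Z)^b$. Let
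\[
U_\tau=\{y\in T_\tau\mid \theta_i(y)\ne0\text{ for all deep }i\}.
\]

\begin{lemma}\label{lem:shelling}
The following hold:
\begin{itemize}
\item[(a)] The sets $U_\tau$ are pairwise disjoint.
\item[(b)] Suppose that $y\in T_\tau$ and $\theta_i(y)=0$ for some deep vertex $i$. Then $y\in T_\sigma$, where $\sigma$ is the $V$-tree obtained from $\tau$ by detaching $i$ from its parent and joining it to its grandparent.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $y\in U_\tau$, let $j\in[n]\setminus\{1\}$, and let $i\in V\setminus\{j\}$. If $i$ lies in the branch at a child $k$ of $j$, then $k$ is deep and $y_{ij}-y_{1j}=\theta_k(y)\ne0$. Otherwise $i$ and $1$ lie in the same component of $\tau-j$, and $y_{ij}=y_{1j}$. So $y$ determines the descendants of each such $j$, and hence determines $\tau$.

(b) Put $j=p(i)$ and $k=p(j)$. Since $k\ne0$, the tree $\sigma$ is a $V$-tree. Its only new edge is $\{i,k\}$, so we must check that $y_{im}=y_{km}$ for $m\in[n]\setminus\{i,k\}$. If $m\ne j$, then $y_{im}=y_{jm}=y_{km}$ by \eqref{eq:edge}. If $m=j$, then $y_{ij}=y_{1j}$ because $\theta_i(y)=0$, and $y_{1j}=y_{kj}$ because $1$ and $k$ lie in the same component of $\tau-j$.
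\end{proof}

List the $V$-trees as $\tau_1,\dots,\tau_N$ in order of decreasing $a$. Among trees with the same $a$, use increasing order of the sum of the distances from the vertices to the root, breaking ties arbitrarily. Put $Y^k=T_{\tau_1}\cup\dots\cup T_{\tau_k}$, so that $Y^0=\emptyset$ and $Y^N=Y$.

\begin{corollary}\label{cor:handles}
The space $Y^k$ is obtained from $Y^{k-1}$ by attaching the handle $(\R/\Z)^a\times[0,1]^b$ along $(\R/\Z)^a\times\partial([0,1]^b)$, where $a$ and $b$ are the numbers associated with $\tau_k$. The last handle is a $d$-cell.
\end{corollary}

\begin{proof}
The move in Lemma~\ref{lem:shelling}(b) does not decrease $a$, and it strictly decreases the sum of the distances to the root. So $\sigma$ precedes $\tau$, which shows that $T_{\tau_k}\setminus U_{\tau_k}\subseteq Y^{k-1}$. By induction $Y^k=U_{\tau_1}\cup\dots\cup U_{\tau_k}$ for all $k$, and then $Y^k\setminus Y^{k-1}=U_{\tau_k}$ by Lemma~\ref{lem:shelling}(a).

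Thus the quotient map $(\R/\Z)^a\times[0,1]^b\to T_{\tau_k}$ takes $(\R/\Z)^a\times(0,1)^b$ bijectively onto $Y^k\setminus Y^{k-1}$, and takes the rest into $Y^{k-1}$. By compactness it exhibits $Y^k$ as the stated adjunction space. Finally, the star centered at $2$ has $a=0$, so $\tau_N$ has $a=0$ as well.
\end{proof}

For example, when $G=\PSA_3$ there are nine trees, and $Y$ is built from a $2$-torus by attaching four annuli and then four squares.

\subsection{Superlevel sets}

Fix a generic character $\chi=(c_{ij})$. The universal cover $\widetilde\T_V$ of $\T_V$ is the vector space of real arrays modulo those that are constant on each column. As the columns of $(c_{ij})$ sum to zero, $y\mapsto\sum c_{ij}y_{ij}$ is a well-defined linear functional on $\widetilde\T_V$. Let $h\colon X\to\R$ be obtained by composing this functional with a lift $X\to\widetilde\T_V$ of the inclusion $Y\subseteq\T_V$. The generator $\lambda_{ij}$ of $G$ acts on $\widetilde\T_V$ by adding $1$ to $y_{ij}$, so $h$ is a height function for $\chi$.

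Let $X^k\subseteq X$ be the preimage of $Y^k$. We interpolate between $X_t$ and $X$ using the spaces
\[
W_t^k=X_t\cup X^k,\qquad\text{so that}\qquad X_t=W_t^0\subseteq W_t^1\subseteq\dots\subseteq W_t^N=X.
\]

\begin{proposition}\label{prop:key}
For all $t\in\R$ and $0\le k\le N$, the pair $(W_t^k,X_t)$ is $(d-1)$-connected.
\end{proposition}

\begin{proof}
It suffices to show that $(W_t^k,W_t^{k-1})$ is $(d-1)$-connected for each $k\ge1$. The fundamental group $\Z^a$ of the $k$th handle injects into $\pi_1(\T_V)$, and hence into $G$. So $X^k$ is obtained from $X^{k-1}$ by attaching copies of $E=\R^a\times[0,1]^b$ along $\partial E=\R^a\times\partial([0,1]^b)$. On each copy $h$ pulls back to an affine function, which we again call $h$. The space $W_t^k$ is obtained from $W_t^{k-1}$ by attaching the same copies of $E$, each along its subpolyhedron
\[
A=\partial E\cup\{x\in E\mid h(x)\ge t\}.
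\]

\textbf{Case 1:} Suppose $a=0$, so that $E$ is a $d$-cube. If $h\ge t$ on all of $E$, then $A=E$ and nothing is attached. Otherwise $E\setminus A$ is the interior of the $d$-dimensional convex polytope $\{x\in E\mid h(x)\le t\}$. Thus $W_t^k$ is obtained from $W_t^{k-1}$ by attaching $d$-cells, and the pair is $(d-1)$-connected.

\textbf{Case 2:} Suppose $a\ge1$. Let $I$ be the branch of $\tau_k$ at $i_1$. It does not contain $i_0$, so it is a non-empty proper subset of $V\setminus\{1\}$. Increasing the coordinate $\varphi_1$ by $r$ adds $r$ to the entries $y_{i1}$ with $i\in I$ and leaves all other entries unchanged. This changes $h$ by $r\sum_{i\in I}c_{i1}$, and the sum is non-zero because $\chi$ is generic. Hence there is $v\in\R^a\times\{0\}$ with $h(x+rv)=h(x)+r$ for all $x\in E$ and $r\in\R$. Translation along $v$ preserves $\partial E$, so the homotopy
\[
x\longmapsto x+r\max\{0,\,t-h(x)\}\,v\qquad(0\le r\le1)
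\]
deformation retracts $A$ onto the non-empty convex set $\{x\in E\mid h(x)\ge t\}$.

Thus $(E,A)$ is a CW pair of contractible spaces, and so $E$ strongly deformation retracts onto $A$ \cite[Corollary~0.20]{Hat}. Doing this in every copy of $E$ deformation retracts $W_t^k$ onto $W_t^{k-1}$.
\end{proof}

\section{Empty BNSR-invariants}\label{sec:empty}

The lifts of the last handle provide spheres that cannot be filled without going arbitrarily far down.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)(d)]
We must show that $\Sigma^d(G)=\emptyset$. By Theorem~\ref{thm:open} and Observation~\ref{obs:dense}, it is enough to show that $[\chi]\notin\Sigma^d(G)$ for every generic $\chi$. Given any $u\le0$, we will find a map $S^{d-1}\to X_0$ that is not null-homotopic in $X_u$.

By Corollary~\ref{cor:handles}, $X$ is obtained from $X^{N-1}$ by attaching one $G$-orbit of $d$-cells. Since $\chi\ne0$, we can choose one of these open cells $e$ on which $h<u$. Let $f\colon S^{d-1}\to X^{N-1}$ be its attaching map, and put $Z=X\setminus e$. Note that $Z$ contains both $X_u$ and $W_0^{N-1}$.

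As $X$ is contractible, the boundary map $\Z\cong H_d(X,Z)\to\widetilde H_{d-1}(Z)$ is an isomorphism. Its image is generated by the class of $f$, so $f$ is not null-homotopic in $Z$. By Proposition~\ref{prop:key}, $f$ is homotopic within $W_0^{N-1}$ to a map $f'\colon S^{d-1}\to X_0$. Then $f'$ is not null-homotopic in $Z$, and therefore not in $X_u$.
\end{proof}

\begin{remark}
The handles with $a=0$ correspond to the $V$-trees in which $1$ is a leaf. The Pr\"ufer codes of these trees are the words of length $d$ in the letters $2,\dots,n$, so there are $(n-1)^d$ of them. The other handles contribute nothing to the Euler characteristic, which is therefore $(1-n)^d$. This recovers the formula of McCammond and Meier \cite{McM} that is used as an input in \cite{EZ}.
\end{remark}

\section{Dense BNSR-invariants}\label{sec:dense}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)(c)]
Let $\chi$ be generic and let $t\in\R$. By Proposition~\ref{prop:key} with $k=N$, the pair $(X,X_t)$ is $(d-1)$-connected. Since $X$ is contractible, $X_t$ is $(d-2)$-connected. So Definition~\ref{def:sigma} holds for $m=d-1$ with $u=t$, and $[\chi]\in\Sigma^{d-1}(G)$. By Observation~\ref{obs:dense}, $\Sigma^{d-1}(G)$ is dense in $\sphere(G)$.
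\end{proof}

\begin{remark}
The characters called generic in \cite{EZ} are those satisfying the condition of Definition~\ref{def:generic} in every column. We used only the first column, and after relabeling any one column will do. A character outside $\Sigma^{d-1}(G)$ must therefore fail the condition in all $n$ columns. Hence the complement of $\Sigma^{d-1}(G)$ lies in a finite union of subspheres of codimension $n$, where the argument of \cite{EZ} gives codimension one.
\end{remark}

\end{document}
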